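# Composition polynomials of convex bodies and an Alexandrov–Fenchel inequality for families

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alexandrov–Fenchel inequality makes the coefficients of $\mathrm{Vol}(A+qB)$ log-concave. We ask what survives when $A$ and $B$ depend on a parameter that is integrated out. The composition polynomials of Ardila and Doker, which measure the pieces of a lifted generalized permutahedron, are integrals of this kind.

For every log-concave measure and all concave families of convex bodies in $\mathbb R^d$, we prove that the coefficients are log-concave up to a factor $\sqrt{2d}$. We prove exact log-concavity when the bodies are Minkowski combinations with complementary weights, distributed according to a box spline. In particular, conditionally independent trials whose success probabilities are affine functions of independent uniform variables have a log-concave number of successes. The exact statement for all log-concave measures remains open.

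## 1. Introduction.

Ardila and Doker [AD] subdivide a lifted generalized permutahedron into pieces indexed by ordered set partitions. They express the volume of each piece through a *composition polynomial*
$$g_c(q)=\int_{q\le t_1\le\cdots\le t_k\le 1}t_1^{c_1-1}\cdots t_k^{c_k-1}\,dt .$$
They ask whether $f_c(q)=g_c(q)/(1-q)^k$ has log-concave coefficients, and observe that a direct use of the Alexandrov–Fenchel inequality does not seem to decide this. Novelli and Thibon [NT] later interpreted the coefficients combinatorially.

The substitution $t_i=p_i+q(1-p_i)$ locates the difficulty:
$$f_c(q)=\int_{0\le p_1\le\cdots\le p_k\le1}\ \prod_{i}\bigl(p_i+q(1-p_i)\bigr)^{c_i-1}\,dp .$$
For fixed $p$ the integrand has the form $\mathrm{Vol}(A+qB)$, so Alexandrov–Fenchel applies to it. But integration does not usually preserve log-concavity. What is needed is an inequality for families of bodies.

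**Definition 1.1.** Let $\mathbf K=(K_1,\dots,K_N)$ be convex bodies in $\mathbb R^d$, possibly of lower dimension, and let $p$ be a random vector in $[0,1]^N$. Their *composition polynomial* is
$$f_{\mathbf K,p}(q)=\mathbb E\ \mathrm{Vol}\Bigl(\sum_{e=1}^N\bigl(p_e+q(1-p_e)\bigr)K_e\Bigr).$$

This construction includes several familiar objects.

| bodies $K_e$ | law of $p$ | polynomial $f_{\mathbf K,p}$ |
|---|---|---|
| arbitrary | a point mass | Minkowski's volume polynomial |
| unit cubes in complementary subspaces | uniform on $p_1\le\dots\le p_k$ | $k!\,f_c(q)$ |
| unit cubes in complementary subspaces | uniform on an order polytope | composition polynomial of a poset |
| unit coordinate segments | arbitrary | generating function of the number of failures in $N$ trials |

We call a sequence *log-concave* if it is nonnegative, has no internal zeros, and satisfies $a_j^2\ge a_{j-1}a_{j+1}$.

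**Conjecture 1.2.** If the law of $p$ is log-concave, then $f_{\mathbf K,p}$ has log-concave coefficients.

We fall short of proving this conjecture. We prove it in general up to a factor $\sqrt{2d}$, and exactly for a class of measures that exists in every dimension.

Call a family of convex bodies $(A_s)_{s\in\Omega}$ *concave* if $A_{(1-\tau)s+\tau s'}\supseteq(1-\tau)A_s+\tau A_{s'}$ for $0\le\tau\le1$. With the convention $0^0=1$, put
$$\theta_j=\binom dj\frac{j^j(d-j)^{d-j}}{d^d}.$$
A standard estimate [MS, Ch. 10, Lemma 7] gives $\theta_j\ge(2d)^{-1/2}$.

**Theorem 1.3.** Let $\mu$ be a finite log-concave measure on a compact convex set $\Omega$. Let $(A_s)$ and $(B_s)$ be uniformly bounded concave families of convex bodies in $\mathbb R^d$, and write
$$\int_\Omega \mathrm{Vol}(A_s+qB_s)\,d\mu(s)=\sum_{j=0}^d a_jq^j .$$
There is a log-concave function $I$ on $[0,d]$ such that $\theta_j I(j)\le a_j\le I(j)$ for all $j$.

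Our main result is the following exact statement. Volume polynomials are Lorentzian, so it applies to Definition 1.1 with $u=1$ and $v=q$.

**Theorem 1.4.** Let $F$ be a Lorentzian polynomial in $N$ variables. Suppose that
$$p=p^0+s_1b_1+\dots+s_rb_r,\qquad p^0,b_i\in\mathbb R^N,$$
takes values in $[0,1]^N$. Suppose that $s_1,\dots,s_r$ are independent, and that for each $i$ one of the following holds:

1. $s_i$ is uniform on $[0,1]$, and $b_i$ is arbitrary;
2. $s_i$ has a $\mathrm{Beta}(\alpha_i,\beta_i)$ law with $\alpha_i,\beta_i\ge1$, and $b_i\ge0$.

Then the binary form $\mathbb E\,F\bigl(pu+(\mathbf 1-p)v\bigr)$ has log-concave coefficients.

Thus Conjecture 1.2 holds for every box spline measure, that is, for every affine image of the uniform measure on a cube. The main point is that the vectors $b_i$ in case 1 may have entries of both signs. Moving $s_i$ then shifts some bodies towards $u$ and others towards $v$.

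The theorem is sharp. For $F=x^d$ and $p$ uniform on $[0,1]$, all the coefficients equal $1/(d+1)$.

The case $F=x^d$ for general log-concave laws belongs to the moment inequalities of Berwald and Borell [Bo]; see also [KL]. Yu [Yu] proves log-concavity for normal variance-mean mixtures and discusses Poisson mixtures. Defant [De] combines integration over a simplex with Lorentzian polynomials in a different problem. Our proof of Theorem 1.3 uses the capacity method of Gurvits [Gu], in the way that Barvinok [Ba] used it to obtain approximate Brunn–Minkowski inequalities. Our proof of Theorem 1.4 uses the symbol method of Brändén and Huh [BH], with a new Lorentzian kernel.

**Remark 1.5.** The original polynomials $f_c$ are consistent with Conjecture 1.2, for a reason special to them. The determinantal formula for $g_c$ in [AD] is a confluent bialternant, so $f_c(q)$ is a positive multiple of a Schur specialization $s_\lambda(q,1,\dots,1)$. Its log-concavity then follows from [HMMS] and property (L5) below. We neither use this observation nor claim it as new.

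Part 1 proves Theorem 1.3. Part 2 constructs the kernel and proves Theorem 1.4.

---

## PART 1. ARBITRARY LOG-CONCAVE MEASURES.

## 2. Log-concavity up to a small factor.

The coefficients of a single volume polynomial are controlled by its capacities. The following lemma is due to Gurvits [Gu], and we include its short proof.

**Lemma 2.1.** Let $h(q)=\sum_{i=0}^d\binom di V_iq^i$, where $(V_i)$ is log-concave. Put $C_j=\inf_{q>0}q^{-j}h(q)$. Then
$$\theta_jC_j\le\binom djV_j\le C_j .$$

*Proof.* The upper bound is clear, and equality holds for $j=0$ and $j=d$. If $V_j=0$, then the sequence vanishes on one side of $j$, so $C_j=0$.

Otherwise, choose $\rho>0$ with $V_{j+1}\le\rho V_j$ and $V_{j-1}\le V_j/\rho$. Log-concavity gives $V_i\le V_j\rho^{i-j}$ for all $i$. Hence
$$C_j\le V_j\inf_{q>0}\frac{(1+\rho q)^d}{(\rho q)^j}=V_j\,\frac{d^d}{j^j(d-j)^{d-j}}.\qquad\square$$

*Proof of Theorem 1.3.* Define
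$$\Phi(s,x)=\inf_{q>0}\ q^{-x}\,\mathrm{Vol}(A_s+qB_s),\qquad (s,x)\in\Omega\times[0,d].$$
For fixed $q$, the family $A_s+qB_s$ is concave, so its volume is log-concave in $s$ by the Brunn–Minkowski inequality. Therefore each function inside the infimum is jointly log-concave in $(s,x)$, and so is $\Phi$.

By Prékopa's theorem [Pr], applied on the affine hull of the support of $\mu$, the function $I(x)=\int\Phi(s,x)\,d\mu(s)$ is log-concave.

By the Alexandrov–Fenchel inequality [Sc], Lemma 2.1 applies to $\mathrm{Vol}(A_s+qB_s)$ for each $s$. Integrating its conclusion gives the result. $\square$

**Corollary 2.2.** Let $P$ be a poset on $[k]$, let $c$ be a composition with $k$ parts, and suppose $d=\sum(c_i-1)\ge1$. Write
$$(1-q)^{-k}\int t_1^{c_1-1}\cdots t_k^{c_k-1}\,dt=\sum_j a_jq^j,$$
where the integral runs over all order-preserving maps $t:P\to[q,1]$. Then for $i\le j\le l$ with $i<l$,
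$$a_j\ \ge\ (2d)^{-1/2}\,a_i^{\frac{l-j}{l-i}}\,a_l^{\frac{j-i}{l-i}} .$$

*Proof.* Apply Theorem 1.3 to Lebesgue measure on the order polytope of $P$. Take $A_p=\sum p_iK_i$ and $B_p=\sum(1-p_i)K_i$, where the $K_i$ are unit cubes of dimension $c_i-1$ in complementary coordinate subspaces. $\square$

---

## PART 2. BOX SPLINE MEASURES.

In Section 3 we collect the facts about Lorentzian polynomials that we need. In Section 4 we compute the effect of one uniform parameter and show that it is given by a Lorentzian kernel. In Section 5 we deduce Theorem 1.4.

## 3. Lorentzian arrays.

An *array* of degree $D$ is a nonnegative function $c$ on $\{\alpha\in\mathbb N^m:|\alpha|=D\}$. We call it *Lorentzian* if $\sum c_\alpha x^\alpha/\alpha!$ is Lorentzian or zero. Its *generating polynomial* is $\sum c_\alpha x^\alpha$, with no factorials. We use the following results.

- **(L1)** An array is Lorentzian if and only if its support is M-convex and, whenever $|\beta|=D-2$, the matrix $(c_{\beta+e_i+e_j})_{i,j}$ has at most one positive eigenvalue [BH, Theorem 2.25]. For $m=2$ this says that $c$ is a log-concave sequence.
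- **(L2)** Volume polynomials of convex bodies and basis generating polynomials of matroids are Lorentzian. Nonnegative linear substitutions preserve Lorentzian polynomials [BH, Theorems 4.1, 3.10 and 2.10].
- **(L3)** Suppose that $\log c_\alpha=\sum_{S\in\mathcal L}\varphi_S\bigl(\sum_{i\in S}\alpha_i\bigr)$, where $\mathcal L$ is a laminar family and each $\varphi_S$ is concave. Then $\log c$ is M-concave [Mu], so $c$ is Lorentzian [BH, Theorem 3.14].
- **(L4)** Multiplying the generating polynomials of two Lorentzian arrays gives a Lorentzian array [BH, Corollary 3.8]. So does fixing the value of one index, by (L1).
- **(L5)** Setting two variables equal in the generating polynomial of a Lorentzian array gives a Lorentzian array [BLP, Lemma 4.8].

Fix a degree $d$. A *kernel* is a nonnegative function $G(a;\eta)$, where $a\in\{0,\dots,d\}^t$ and $\eta$ is a multi-index with $|\eta|=|a|$. We call $G$ *Lorentzian* if
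$$(d-a_1,\dots,d-a_t,\eta)\longmapsto G(a;\eta),$$
extended by zero, is a Lorentzian array of degree $td$.

**Lemma 3.1.** If $c(a,\gamma)$ is a Lorentzian array of degree $d$ and $G(a;\eta)$ is a Lorentzian kernel, then
$$(\eta,\gamma)\longmapsto\sum_a c(a,\gamma)\,G(a;\eta)$$
is a Lorentzian array of degree $d$.

*Proof.* Multiply $\sum c(a,\gamma)x^az^\gamma$ by $\sum G(a;\eta)\,x_1^{d-a_1}\cdots x_t^{d-a_t}y^\eta$. Take the coefficient of $x_1^d\cdots x_t^d$ and apply (L4). $\square$

## 4. The kernel of a uniform parameter.

For $m\ge0$ and integers $i,h$, put
$$w_m(i)=\frac1{(m+1)!}\binom{m+1}{i},\qquad S_m(h)=\sum_{i\le h}w_m(i).$$
In particular $S_m(h)=0$ for $h<0$. Pascal's rule gives
$$(m+2)\,S_{m+1}(h)=S_m(h)+S_m(h-1)=2S_m(h)-w_m(h).\tag{1}$$

**Proposition 4.1.** For $a,b\ge0$,
$$\frac1{a!\,b!}\int_0^1\bigl(su+(1-s)v\bigr)^a\bigl((1-s)u+sv\bigr)^b\,ds=\sum_{j+k=a+b}S_{a+b}\bigl(\min(a,b,j,k)\bigr)\,u^jv^k .$$

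*Proof.* Multiply the left side by $x^ay^b$ and sum over $a$ and $b$. The result is
$$\frac{e^{xu+yv}-e^{xv+yu}}{(x-y)(u-v)}=\sum_{l>i\ge0}\frac1{i!\,l!}\cdot\frac{x^ly^i-x^iy^l}{x-y}\cdot\frac{u^lv^i-u^iv^l}{u-v}.$$
Put $m=i+l-1$. The first quotient in each summand is the sum of the monomials $x^ay^b$ with $a+b=m$ and $a,b\ge i$. The second quotient is analogous, and $1/(i!\,l!)=w_m(i)$. $\square$

The generating function in this proof is the Harish-Chandra–Itzykson–Zuber integral for $U(2)$ [IZ]. A Gaussian counterpart of Proposition 4.1 appears in [ZBGZ]. The following property of the kernel is the heart of the paper.

**Theorem 4.2.** The kernel $G(a,b;j,k)=S_{a+b}(\min(a,b,j,k))$ is Lorentzian.

*Proof.* The support of the associated array is the intersection of a discrete simplex with a box, so it is M-convex. It remains to check the signatures in (L1).

Write the base point as $\beta=(d-a-1,\ d-b-1,\ j,\ k)$, so that $a+b=j+k=:m$. Here $a$ or $b$ may be negative. By symmetry we may assume $a\le b$ and $j\le k$.

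Let $A,B,J,K$ be the coordinate vectors, and write the bilinear form of the matrix in (L1) as a product. Extend $G$ to negative $a$ or $b$ by the same formula, which gives zero there. Then
$$A^2=G(a-1,b+1;j,k),\qquad AB=G(a,b;j,k),$$
$$AJ=G(a,b+1;j+1,k),\qquad J^2=G(a+1,b+1;j+2,k),$$
$$JK=G(a+1,b+1;j+1,k+1).$$
The other entries are obtained by symmetry. Put $h=\min(a,j)$. There are four cases.

**Case 1: $h=a<j$.** The rows of $J$ and $K$ coincide. On $A,B,J$ the matrix is
$$\begin{pmatrix}S_m(h-1)&S_m(h)&S_{m+1}(h)\\ S_m(h)&S_m(h+1)&S_{m+1}(h+1)\\ S_{m+1}(h)&S_{m+1}(h+1)&S_{m+2}(h+1)\end{pmatrix}.$$
By (1), the vector $Y=J-(A+B)/(m+2)$ is orthogonal to $A$ and $B$, and
$$Y^2=YJ=\Bigl(1-\frac{m+3}{m+2}\Bigr)S_{m+2}(h+1)\le0 .$$
Partial sums of a log-concave sequence are log-concave, so the upper left $2\times2$ block has nonpositive determinant. Hence there is at most one positive eigenvalue.

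**Case 2: $h=j<a$.** The rows of $A$ and $B$ coincide. On $A,J,K$ the matrix is
$$\begin{pmatrix}S_m(h)&S_{m+1}(h+1)&S_{m+1}(h)\\ S_{m+1}(h+1)&S_{m+2}(h+2)&S_{m+2}(h+1)\\ S_{m+1}(h)&S_{m+2}(h+1)&S_{m+2}(h)\end{pmatrix}.$$
The array
$$(z,i,l,n)\longmapsto\frac1{i!\,(l+n+1)!}$$
of degree $m+2$ is Lorentzian by (L3). Merge the indices $i$ and $l$ into $e=i+l$. By (L5), the resulting array $(z,e,n)\mapsto S_{e+n}(e)$ is Lorentzian. Its matrix at the base point $(0,h,k)$ is the one displayed above.

**Case 3: $h=a=j<k=b$.** On $A,B,J,K$ the matrix is
$$\begin{pmatrix}
S_m(h-1)&S_m(h)&S_{m+1}(h)&S_{m+1}(h)\\
S_m(h)&S_m(h)&S_{m+1}(h+1)&S_{m+1}(h)\\
S_{m+1}(h)&S_{m+1}(h+1)&S_{m+2}(h+1)&S_{m+2}(h+1)\\
S_{m+1}(h)&S_{m+1}(h)&S_{m+2}(h+1)&S_{m+2}(h)
\end{pmatrix}.$$
Put $n=m+1-h$ and $\delta=n-h>0$. Divide the form by $w_m(h)=1/(h!\,n!)$, and put
$$R=\frac{S_m(h)}{w_m(h)},\qquad w'=\frac1{h+1},\qquad w''=\frac1{(h+1)(n+1)} .$$
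For $X=B-A$ and $Y=J-K$ we find
$$X^2=-1,\quad XY=w',\quad Y^2=-w'',$$
$$XA=1,\quad YK=w'',\quad XK=YA=0 .$$
Since $w'^2>w''$, the span of $X$ and $Y$ has signature $(1,1)$. It therefore suffices to show that the Schur complement $(e_{ij})$ on $A,K$ is negative definite.

Put $g=w''/(w'^2-w'')=(h+1)/\delta$. Then
$$e_{11}=A^2-g,\qquad e_{12}=AK-gw',\qquad e_{22}=K^2-gw''.$$
By (1),
$$A^2=R-1,\qquad AK=\frac{2R-1}{m+2},\qquad K^2=\frac1{m+3}\Bigl(2\,AK-\frac1{n+1}\Bigr).$$
Put $E=(n+1)/\delta-R$. Using $2(n+1)-\delta=m+3$, we obtain
$$2R-1=\frac{m+3}{\delta}-2E$$
and
$$e_{11}=-E,\qquad e_{12}=\frac{1/\delta-2E}{m+2},\qquad e_{22}=\frac{2e_{12}}{m+3}.$$
Now
$$1\le R=1+\frac h{n+1}+\frac{h(h-1)}{(n+1)(n+2)}+\cdots\le\sum_{i\ge0}\Bigl(\frac hn\Bigr)^i=\frac n\delta .$$
Thus $E\ge1/\delta$, so $e_{11}<0$ and $e_{12}<0$. Finally,
$$e_{11}e_{22}-e_{12}^2=|e_{12}|\Bigl(\frac{2E}{m+3}-\frac{2E-1/\delta}{m+2}\Bigr)=\frac{|e_{12}|\,(2R-1)}{(m+2)(m+3)}>0 .$$
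So the Schur complement is negative definite.

**Case 4: $h=a=b=j=k$.** Here $m=2h$, and
$$A^2=B^2=S_m(h-1),\qquad AB=S_m(h),$$
$$J^2=K^2=S_{m+2}(h),\qquad JK=S_{m+2}(h+1).$$
The four remaining entries all equal $\sigma:=S_{m+1}(h)$.

The vectors $A-B$ and $J-K$ have negative squares. They are orthogonal to each other, to $A+B$, and to $J+K$. By (1),
$$(A+B)^2=2(m+2)\sigma,\qquad (A+B)(J+K)=4\sigma,$$
$$(J+K)^2=\frac2{m+3}\bigl(4\sigma+w_{m+1}(h+1)-w_{m+1}(h)\bigr).$$
Since $m=2h$, we have
$$w_{m+1}(h+1)-w_{m+1}(h)=\frac{w_{m+1}(h)}{h+1}\le\frac{2\sigma}{m+2}.$$
Therefore
$$(A+B)^2(J+K)^2\le\frac{4(4m+10)}{m+3}\,\sigma^2<16\sigma^2 .$$
The span of $A+B$ and $J+K$ thus contributes exactly one positive eigenvalue.

These four cases exhaust the possibilities, since $a=j$ forces $b=k$. $\square$

The kernel of a beta parameter is simpler.

**Proposition 4.3.** Let $s$ have a $\mathrm{Beta}(\alpha,\beta)$ law with $\alpha,\beta\ge1$. Then
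$$\frac1{a!}\,\mathbb E\bigl(su+(1-s)v\bigr)^a=\sum_{j+k=a}G(a;j,k)\,u^jv^k$$
for a Lorentzian kernel $G$.

*Proof.* Up to a positive constant,
$$G(a;j,k)=\frac{\Gamma(j+\alpha)}{j!}\cdot\frac{\Gamma(k+\beta)}{k!}\cdot\frac1{\Gamma(a+\alpha+\beta)} .$$
Each factor is log-concave in its own index, so (L3) applies. $\square$

## 5. Exact log-concavity and consequences.

*Proof of Theorem 1.4.* Let $d=\deg F$. Write $b_i=b_i^+-b_i^-$ for the decomposition into positive and negative parts, and put
$$\kappa=p^0-\sum_i b_i^-,\qquad \lambda=\mathbf 1-p^0-\sum_i b_i^+ .$$
The coordinates of $\kappa$ are the minima of the coordinates of $p$ over $s\in[0,1]^r$. The coordinates of $\lambda$ are the minima of those of $\mathbf 1-p$. Hence $\kappa,\lambda\ge0$, and by (L2) the polynomial
$$\widetilde F(u_0,v_0,x,y)=F\Bigl(\kappa u_0+\lambda v_0+\sum_i\bigl(b_i^+x_i+b_i^-y_i\bigr)\Bigr)$$
is Lorentzian. It does not involve $y_i$ when $s_i$ is a beta parameter. We recover $F(pu+(\mathbf 1-p)v)$ by substituting
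$$u_0=u,\quad v_0=v,\quad x_i=s_iu+(1-s_i)v,\quad y_i=(1-s_i)u+s_iv .$$

Let $c$ be the Lorentzian array of $\widetilde F$, so that
$$\widetilde F=\sum c\,(j_0,k_0,a,a')\ \frac{u_0^{j_0}v_0^{k_0}}{j_0!\,k_0!}\ \prod_i\frac{x_i^{a_i}y_i^{a_i'}}{a_i!\,a_i'!}.$$

Give each parameter its own pair of output variables. That is, substitute $x_i=s_iu_i+(1-s_i)v_i$ and $y_i=(1-s_i)u_i+s_iv_i$, and take the expectation. By independence, the resulting polynomial in $u_0,v_0,\dots,u_r,v_r$ is the generating polynomial of an array obtained from $c$ as follows:

- for each uniform parameter, apply the kernel of Theorem 4.2 to the indices $(a_i,a_i')$;
- for each beta parameter, apply the kernel of Proposition 4.3 to the index $a_i$;
- apply the kernel $G(l;l)=1/l!$ to each of the indices $j_0$ and $k_0$.

All these kernels are Lorentzian, the last one by (L1). By Lemma 3.1, the resulting array is Lorentzian.

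Now set every $u_i$ equal to $u$ and every $v_i$ equal to $v$. By (L5), the coefficients of $\mathbb E\,F(pu+(\mathbf 1-p)v)$ form a Lorentzian array with two indices. By (L1), they are log-concave. $\square$

**Corollary 5.1.** For any convex bodies $K_1,\dots,K_k\subset\mathbb R^d$, the polynomial
$$\frac1{(1-q)^k}\int_{[q,1]^k}\mathrm{Vol}(t_1K_1+\dots+t_kK_k)\,dt$$
has log-concave coefficients.

*Proof.* Take $p$ uniform on $[0,1]^k$ in Theorem 1.4. $\square$

Taking the $K_i$ to be coordinate simplices, this applies to the volume of a generalized permutahedron averaged over a box of Minkowski parameters.

**Corollary 5.2.** Let $p$ be as in Theorem 1.4. Given $p$, perform $N$ independent trials with success probabilities $p_1,\dots,p_N$. Then the number of successes has a log-concave law. More generally, the same holds for the number of successes inside an independent, uniformly random basis of any matroid on $[N]$.

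*Proof.* Apply Theorem 1.4 to $F=x_1\cdots x_N$, or to the basis generating polynomial of the matroid. $\square$

**Example 5.3.** Give the vertices of a directed multigraph independent uniform strengths $s_i\in[0,1]$. Given the strengths, let each arc $i\to j$ succeed independently with probability $(1+s_i-s_j)/2$. Then the number of successful arcs has a log-concave law. Here a single parameter raises the probabilities of the outgoing arcs and lowers those of the incoming arcs, so the mixed signs allowed by Theorem 4.2 are essential.

## 6. Questions and further directions.

- Settle Conjecture 1.2. By the localization theorem of Kannan, Lovász and Simonovits [KLS], it suffices to treat $p=p^0+sb$, where $s\in[0,1]$ has density proportional to $e^{\tau s}$. Theorem 1.4 proves the case $\tau=0$. We have no proof for $\tau\ne0$.
- Can the factor $\theta_j$ in Theorem 1.3 be removed for arbitrary concave families? Can it at least be replaced by an absolute constant?
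- Which probability measures on $[0,1]^N$ give Lorentzian kernels? In particular, does Theorem 4.2 extend to the Harish-Chandra–Itzykson–Zuber integral for $U(n)$?
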